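\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Adv}{\mathcal{A}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\mem}{\operatorname{mem}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\mincut}{\operatorname{min\text{-}cut}}
\newcommand{\str}{\operatorname{strength}}

\begin{document}

\title{Computing sums privately over networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several nodes of a network hold inputs over a finite field, one of them must learn the sum, and prescribed coalitions must learn nothing else. We determine the largest rate at which this is possible. The topology and the family of coalitions are arbitrary, provided that nodes without an input are not trusted. Links may be broadcast, may form cycles and may be tapped, and groups of nodes may share keys. The capacity is the smaller of a minimum cut and a partition bound. Linear codes achieve it, and no interactive nonlinear protocol exceeds it. For $n$ fully connected parties and coalitions of size at most $t\le n-2$, we show that adding long inputs costs exactly $n(n-1)/(n-t)$ transmitted symbols and $t(n-1)/(n-t)$ random symbols per symbol of the sum.
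\end{abstract}

\section{Introduction}

In voting, metering and federated learning, a receiver needs the sum of data that the participants do not wish to disclose. Private addition is the most basic task of secure multiparty computation, and protocols for it go back to Benaloh \cite{Benaloh} and Chaum \cite{Chaum}. Its cost has been studied since the early 1990s. We ask for the exact cost when the inputs are long: how much must each link carry, and how much randomness must the parties spend?

For $n$ fully connected parties and coalitions of size $t$, Chor and Kushilevitz \cite{CK} showed that about $n(t+1)/2$ messages are necessary and sufficient. Messages can be much shorter than the inputs, however, and the packed secret sharing of Franklin and Yung \cite{FY} lowers the cost per symbol. Likewise, adding single bits takes about $t^2$ random bits, up to logarithmic factors, by results of Kushilevitz and Mansour \cite{KM} and of Goyal, Ishai, and Song \cite{GIS}, but this cost can be amortized over long inputs \cite{GIS}. Exact costs per symbol were found for three parties by Data, Prabhakaran, and Prabhakaran \cite{DPP}, and for the randomness at $t=n-2$ by Blundo, De Santis, Persiano, and Vaccaro \cite{BDPV}. For aggregation at a server, asymptotically optimal loads are given in \cite{Swift}.

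Less is known for other topologies. Zhao and Sun \cite{ZS} considered users who share keys in groups and send one message each to a server. They found the optimal rates when the groups and the coalitions are symmetric, and decided when the task is feasible for arbitrary ones. For acyclic networks with trusted relays and an outside wiretapper, bounds on the capacity appear in \cite{GBY,BGY,XCG,ZF}. To our knowledge, the capacity of a general network against coalitions of nodes has remained open, as have the exact costs in the complete network for general $n$ and $t$.

We settle both questions for a single receiver. Theorem~\ref{Th:main} gives the capacity of every network whose relays are untrusted, against every family of passive adversaries. Corollary~\ref{Cor:region} gives the corresponding region of link and key rates. Theorem~\ref{Th:threshold} gives the exact communication and randomness in the complete network.

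The codes are built by the method of Appuswamy and Franceschetti \cite{AF}. They write each requirement on a linear code as a polynomial, show by a separate routing solution that each polynomial is nonzero, and meet all the requirements at once over an extension field. Only then are the operations at the sources and the receiver adjusted to produce the target function. We use one polynomial for each source and one for each adversary, and let every source make the final adjustment at random. The converse follows the dual total correlation \cite{Han} of the honest nodes through the protocol. This quantity was used as a secrecy monotone in \cite{CMS}, and related partition bounds govern secret key agreement \cite{CN,PIN}.

Section~\ref{Sec:model} describes the model. Section~\ref{Sec:framework} gives an algebraic test for privacy and two necessary conditions. Section~\ref{Sec:main} shows that the conditions are also sufficient and treats the complete network. Section~\ref{Sec:conclusion} lists what remains open.

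\subsection{Network model and preliminaries}\label{Sec:model}

A \emph{network} $\Net$ has a set $V$ of $n$ nodes, a set $S\subseteq V$ of at least two \emph{sources}, a \emph{receiver} $\rho\in S$, and a finite set $\E$ of \emph{channels}. Nodes outside $S$ are \emph{relays}. Each channel $e$ has a set $\mem(e)\subseteq V$ of at least two \emph{members}, and is of one of two kinds. A \emph{link} has a sender $\tail(e)\in\mem(e)$, whose symbols reach all the members. A \emph{key} has no sender and supplies its members with common uniform symbols. Parallel channels and directed cycles are allowed. A link with two members is an ordinary directed edge.

\begin{definition}
In a \emph{protocol} of length $k\ge1$, each source $v$ holds an input $x_v\in\Fq^k$. We put $x_v=0$ at relays.
\begin{itemize}
\item[(i)] Each node $v$ draws a private random variable $R_v$ with finite range, and each key $e$ supplies $N_e$ symbols of $\Fq$. These are mutually independent and do not depend on the inputs.
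\item[(ii)] The links are then used in a fixed finite order, link $e$ being used $N_e$ times. At each use the sender transmits one symbol of $\Fq$, which is an arbitrary function of its \emph{view}. The view of $v$ consists of $x_v$, $R_v$, and the symbols carried so far by the channels of which $v$ is a member.
\item[(iii)] The final view of $\rho$ always determines $\sum_v x_v$.
\end{itemize}
The \emph{rate} of the protocol is $k/\max_e N_e$.
\end{definition}

\begin{definition}
An \emph{adversary} is a pair $A=(T,W)$, where $T\subseteq V$ contains all the relays and $W\subseteq\E$. Its \emph{observation} consists of the views of the nodes in $T$ and the symbols carried by the channels in $W$. A protocol is \emph{private} against $A$ if the observation has the same distribution under any two input tuples that agree on $T$ and, in case $\rho\in T$, have the same sum. For a family $\Adv$ of adversaries, the \emph{capacity} $\mathcal{C}(\Net,\Adv)$ is the supremum of the rates of protocols that are private against every member of $\Adv$. It is zero if there is no such protocol.
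\end{definition}

A link \emph{leaves} a set $U\subseteq V$ if its sender lies in $U$ and one of its members does not. Let $\E^+(U)$ be the set of these links, and put
\[
\mincut(\Net)=\min\bigl\{|\E^+(U)| : U\subseteq V\setminus\{\rho\},\ U\cap S\ne\emptyset\bigr\}.
\]
For an adversary $A=(T,W)$, the nodes of $V_A=V\setminus T$ are \emph{honest}. All of them are sources. A channel is \emph{hidden} if it is not in $W$ and all its members are honest. For a partition $\Part$ of $V_A$ into nonempty parts, let $\E_A(\Part)$ be the set of hidden channels that have members in at least two parts. Put
\[
\str(\Net,A)=\min_{|\Part|\ge2}\ \frac{|\E_A(\Part)|}{|\Part|-1},
\]
with the value $\infty$ if $|V_A|\le1$. Keys do not count toward the minimum cut, and directions play no role in the strength. Entropies are taken to base $q$.

\section{Algebraic framework}\label{Sec:framework}

\subsection{An algebraic test for privacy}

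We code over an extension $\K=\mathbb{F}_{q^\mu}$. An element of $\K$ is a string of $\mu$ symbols of $\Fq$, and the two additions agree, so rates are not affected.

A \emph{block} consists of $L$ rounds, in each of which every channel carries one element of $\K$. Number the resulting $m=L|\E|$ \emph{slots} in order of time. Each slot inherits the members and the sender of its channel. Let $I_v$ be the set of link slots with sender $v$.

A \emph{linear code} is a pair of matrices $F\in\K^{m\times m}$ and $B\in\K^{k\times m}$ with the following supports:
\begin{itemize}
\item $F_{ij}=0$ unless $i$ and $j$ are link slots, $j<i$, and $\tail(i)\in\mem(j)$;
\item column $j$ of $B$ is zero unless $j$ is a link slot and $\rho\in\mem(j)$.
\end{itemize}
The vector $y\in\K^m$ of symbols in a block is generated by
\begin{equation}\label{Eq:code}
y=Fy+w.
\end{equation}
Here $w_i$ is chosen by the sender if $i$ is a link slot, and is the key symbol otherwise. Since $F$ is nilpotent, the entries of the transfer matrix $M=B(I-F)^{-1}$ are polynomials in those of $F$ and $B$, as in \cite{KoM}. The columns of $M$ at key slots are zero. Let $M_v$ consist of the columns indexed by $I_v$.

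For $U\subseteq V$, define
\[
Z(U)=\Bigl\{(z_v)_{v\in V}\in(\K^k)^V : z_v=0 \text{ for } v\notin U,\ \textstyle\sum_v z_v=0\Bigr\}.
\]
Call a linear map $\Gamma:\K^m\to(\K^k)^V$ \emph{local} if it sends the $j$-th unit vector into $Z(\mem(j))$ for every slot $j$. A local map has three immediate properties. Node $v$ can compute $(\Gamma y)_v$ from the symbols it knows. The components of $\Gamma y$ add up to zero. Finally, if $y$ is supported on the slots hidden from $A$, then $\Gamma y\in Z(V_A)$.

\begin{lemma}\label{Lem:local}
For every linear code, the map $\Phi$ given by
\[
(\Phi y)_v=
\begin{cases}
M_v\,\bigl((I-F)y\bigr)_{I_v} & \text{if } v\ne\rho,\\
M_\rho\,\bigl((I-F)y\bigr)_{I_\rho}-By & \text{if } v=\rho
\end{cases}
\]
is local.
\end{lemma}
\begin{proof}
We have $\sum_v(\Phi y)_v=M(I-F)y-By=0$. Now let $y$ be the $j$-th unit vector and let $v\notin\mem(j)$. Every $i\in I_v$ satisfies $i\ne j$ and $F_{ij}=0$, so $((I-F)y)_{I_v}=0$. If $v=\rho$, then $By=0$ as well. Hence $(\Phi y)_v=0$.
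\end{proof}

The next theorem reduces privacy to rank conditions. The condition for delivery and the condition for secrecy involve separate sets of coefficients.

\begin{theorem}\label{Th:test}
Let $(F,B)$ be a linear code, and let $\Gamma$ be a local map that vanishes on every slot having a relay as a member. Suppose that
\begin{enumerate}
\item $M_v$ has rank $k$ for every source $v\ne\rho$;
\item for every $A\in\Adv$, the map $\Gamma$ sends the vectors supported on the slots hidden from $A$ onto $Z(V_A)$.
\end{enumerate}
Then for every $b\ge1$ there is a linear protocol of rate $bk/((b+1)L)$ that is private against every $A\in\Adv$.
\end{theorem}
\begin{proof}
Write the input of $v$ as $(x_v^1,\dots,x_v^b)$ with $x_v^\tau\in\K^k$. The protocol has blocks $0,1,\dots,b$, and $y^\tau$ denotes the vector of symbols in block $\tau$.

In block $0$, every slot carries an independent uniform element of $\K$. At the start of block $\tau\ge1$, each node $v\ne\rho$ draws $w^\tau_{I_v}$ uniformly from the solutions of
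\begin{equation}\label{Eq:align}
M_v\,w^\tau_{I_v}=x_v^\tau-(\Gamma y^{\tau-1})_v .
\end{equation}
The node knows the right side because $\Gamma$ is local. At a source, a solution exists by condition 1. At a relay the right side is zero. The node applies a fixed rule to find one solution and adds a fresh uniform element of $\ker M_v$. The receiver draws $w^\tau_{I_\rho}$ uniformly, with no constraint. The block is then run according to \eqref{Eq:code}.

Since $w^\tau=(I-F)y^\tau$, the equations \eqref{Eq:align} are equivalent to
\begin{equation}\label{Eq:system}
(\Phi y^\tau+\Gamma y^{\tau-1})_v=x_v^\tau
\qquad\text{for all } v\ne\rho,\ 1\le\tau\le b.
\end{equation}
Both maps are local, so
\[
\sum_{v\in V}x_v^\tau=x_\rho^\tau-(\Phi y^\tau+\Gamma y^{\tau-1})_\rho ,
\]
and the receiver can compute the right side. Thus the protocol is correct.

Fix the inputs. Given the earlier blocks, $y^\tau$ is uniform on the solutions of the equations with index $\tau$ in \eqref{Eq:system}. These solutions form a coset of a fixed subspace. Since $y^0$ is uniform, the transcript $y=(y^0,\dots,y^b)$ is uniform on the solution set of \eqref{Eq:system}.

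Let $A=(T,W)\in\Adv$. The random choices of a node can be recovered from its input and the symbols on its channels. The observation of $A$ is therefore a fixed function of the inputs in $T$ and the symbols in the slots that are not hidden.

Take input tuples $x$ and $\tilde x$ that agree on $T$ and, if $\rho\in T$, have the same sum. Put
\[
z_v^\tau=\tilde x_v^\tau-x_v^\tau\quad(v\ne\rho),\qquad z_\rho^\tau=-\sum_{v\ne\rho}z_v^\tau .
\]
Then $z^\tau\in Z(V_A)$. We construct vectors $\delta^b,\dots,\delta^0$, in this order, that are supported on the hidden slots and satisfy
\begin{equation}\label{Eq:shift}
\Phi\delta^\tau+\Gamma\delta^{\tau-1}=z^\tau,\qquad 1\le\tau\le b.
\end{equation}
Set $\delta^b=0$. Once $\delta^\tau$ is chosen, Lemma~\ref{Lem:local} gives $z^\tau-\Phi\delta^\tau\in Z(V_A)$, and condition 2 provides $\delta^{\tau-1}$.

By \eqref{Eq:shift}, the translation $y\mapsto y+\delta$ is a bijection from the solutions of \eqref{Eq:system} for $x$ to the solutions for $\tilde x$. It changes only hidden slots. Hence the observation has the same distribution under $x$ and $\tilde x$.
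\end{proof}

\subsection{Cut and partition conditions}

The two conditions below hold for all protocols, linear or not. The first is the usual cut-set bound.

\begin{lemma}\label{Lem:cut}
If $U\subseteq V\setminus\{\rho\}$ contains a source, then every protocol of length $k$ satisfies $\sum_{e\in\E^+(U)}N_e\ge k$.
\end{lemma}
\begin{proof}
Choose a source $u\in U$. Fix all the randomness, all the keys, and all the inputs other than $x_u$. By induction on time, the symbols on $\E^+(U)$ determine the views of all nodes outside $U$. They therefore determine the sum, which takes $q^k$ values as $x_u$ varies.
\end{proof}

We state the second condition in terms of entropy, because this form will also bound the randomness. Set $x_\rho=0$, and let the inputs of the other sources be independent and uniform. Regard each key symbol as drawn privately by one member and sent to the others at the start of the protocol. This does not change the information in any final view.

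Given an adversary $A$ and a partition $\Part$ of $V_A$, consider a symbol $y$ sent on a channel of $\E_A(\Part)$. Let $\nu(y)$ be its conditional entropy given the observation of $A$ and the views of all parts other than the sender's, all taken just before $y$ is sent. Note that $\nu(y)\le1$.

\begin{lemma}\label{Lem:partition}
Let a protocol of length $k$ be private against $A$, and let $\Part$ be a partition of $V_A$ into $d\ge2$ parts. Then
\[
\sum_{e\in\E_A(\Part)}N_e\ \ge\ \sum_y\nu(y)\ \ge\ (d-1)k,
\]
where $y$ ranges over the symbols sent on $\E_A(\Part)$.
\end{lemma}
\begin{proof}
Only the second inequality needs proof. Let $A=(T,W)$ and $\Part=\{P_1,\dots,P_d\}$. At any moment, let $O$ be the observation of $A$, let $Y_j$ collect the views of the nodes in $P_j$, and write $Y_{-j}=(Y_i)_{i\ne j}$. Define
\[
D=H(Y_1,\dots,Y_d\mid O)-\sum_{j=1}^d H(Y_j\mid Y_{-j},O).
\]
Initially $O,Y_1,\dots,Y_d$ are independent, so $D=0$. Each transmitted symbol $y$ falls into one of four cases.
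\begin{enumerate}
\item The sender is in $T$. Then $y$ is a function of $O$, and $D$ does not change.
\item The sender is honest and the channel is not hidden. Then $y$ is added to $O$, and $D$ does not increase, by Lemma~\ref{Lem:dtc}(a) in the Appendix.
\item The channel is hidden and its members lie in one part. Then $D$ does not change.
\item The channel is in $\E_A(\Part)$. Then $D$ increases by $\nu(y)$, by Lemma~\ref{Lem:dtc}(b).
\end{enumerate}
It remains to show that $D\ge(d-1)k$ at the end. Let $s_j$ be the sum of the inputs in $P_j$.

Suppose that $\rho\in T$, and put $s=(s_1,\dots,s_d)$. The observation $O$ determines the inputs in $T$ and the value of $s_1+\dots+s_d$. Hence $(Y_{-j},O)$ determines $s$ for every $j$. By privacy, $O$ is independent of the inputs once these two quantities are given. Therefore
\[
H(s\mid O)=H(s\mid s_1+\dots+s_d)=(d-1)k.
\]

Suppose instead that $\rho$ is honest, say $\rho\in P_1$, and put $s=(s_2,\dots,s_d)$. Clearly $Y_{-1}$ determines $s$. For $j\ge2$, the pair $(Y_{-j},O)$ contains the receiver's view and every input outside $P_j$, so it too determines $s$. By privacy, $O$ is independent of the honest inputs, and again $H(s\mid O)=(d-1)k$.

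In both cases, Lemma~\ref{Lem:dtc}(c) gives $D\ge H(s\mid O)=(d-1)k$.
\end{proof}

\section{Computing sums privately}\label{Sec:main}

We first show that the test of Theorem~\ref{Th:test} can be passed at rates approaching the limit set by the two conditions. We then derive the rate region and specialize to the complete network.

\begin{theorem}\label{Th:main}
For every network $\Net$, every family $\Adv$ of adversaries, and every finite field,
\[
\mathcal{C}(\Net,\Adv)=\min\Bigl\{\mincut(\Net),\ \min_{A\in\Adv}\str(\Net,A)\Bigr\}.
\]
Linear protocols achieve every smaller rate.
\end{theorem}
\begin{proof}
Let $C$ denote the right side. Lemmas~\ref{Lem:cut} and~\ref{Lem:partition} show that no rate exceeds $C$. For achievability we may assume $C>0$. Take $L>n$ large enough that
\[
k=\lfloor C(L-n)\rfloor\ge1 .
\]
Regard the entries of $F$ and $B$ that may be nonzero as indeterminates. For each slot $j$ with no relay as a member, fix a basis of $Z(\mem(j))$ defined over $\Fq$, and regard the coordinates of the $j$-th column of $\Gamma$ as further indeterminates. The other columns of $\Gamma$ are zero.

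\emph{Claim 1:} For every source $v\ne\rho$, some $k\times k$ minor of $M_v$ is a nonzero polynomial over $\Fq$.

\emph{Claim 2:} For every $A\in\Adv$ with $|V_A|\ge2$, the columns of $\Gamma$ at the hidden slots have a minor of order $k(|V_A|-1)$ that is a nonzero polynomial over $\Fq$.

The product of these finitely many minors is a nonzero polynomial. By the sparse zeros lemma \cite{Schwartz,KoM}, it is nonzero at some point over a finite extension $\K$. Since $\dim Z(V_A)=k(|V_A|-1)$, both conditions of Theorem~\ref{Th:test} hold at that point. (Condition 2 is trivial when $|V_A|\le1$.) We obtain private linear protocols of rate $bk/((b+1)L)$, which tends to $C$ as $b$ and $L$ grow. It remains to prove the claims.

\emph{Proof of Claim 1:} Put $\lambda=\mincut(\Net)$. Represent each link by an arc of capacity one from its sender to a new vertex, followed by arcs of infinite capacity to its other members. By the max-flow min-cut theorem, there are $\lambda$ paths from $v$ to $\rho$ with no link in common. We may take each path to have fewer than $n$ links.

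On each path, start one symbol in each of the rounds $1,\dots,L-n$, and move it forward by one link per round. This gives $\lambda(L-n)\ge k$ pairwise disjoint sequences of slots, of which we keep $k$. Set $F_{ij}=1$ when slot $i$ immediately follows slot $j$ in one of them. Let row $a$ of $B$ select the last slot of sequence $a$, and set all other entries to zero. The columns of $M_v$ at the first slots of the $k$ sequences now form an identity matrix.

\emph{Proof of Claim 2:} Let $\mathcal{H}$ be the set of slots hidden from $A$. None of them has a relay as a member. Working over $\Fq$, it suffices to choose one vector from each space $Z(\mem(j))$, $j\in\mathcal{H}$, so that the chosen vectors have rank $k(|V_A|-1)$. By the defect form of Rado's theorem \cite{Rado,Mirsky}, the largest rank of such a choice is
\begin{equation}\label{Eq:rado}
\min_{J\subseteq\mathcal{H}}\ \Bigl(\dim\sum_{j\in J}Z(\mem(j))+|\mathcal{H}\setminus J|\Bigr).
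\end{equation}
Given $J$, let $\Part$ be the partition of $V_A$ into the connected components of the hypergraph with edges $\mem(j)$, $j\in J$. Put $d=|\Part|$. Then
\[
\sum_{j\in J}Z(\mem(j))=\bigoplus_{P\in\Part}Z(P),
\]
and this space has dimension $k(|V_A|-d)$. No slot of a channel in $\E_A(\Part)$ lies in $J$. Consequently,
\[
|\mathcal{H}\setminus J|\ \ge\ L\,|\E_A(\Part)|\ \ge\ LC(d-1)\ \ge\ k(d-1).
\]
Thus \eqref{Eq:rado} is at least $k(|V_A|-1)$.
\end{proof}

\begin{remark}
Claim 1 is certified by a packing of paths. Claim 2 is, in linear form, a packing of connected spanning subhypergraphs on the honest nodes \cite{FKK}. The packing varies with the adversary, and the extension field lets a single code serve them all. Masks that add up to zero are standard \cite{Chaum,ZS}, but the usual way to obtain them is to set aside keys or link capacity for that purpose. Here the symbols that carry data in one block also provide the masks for the next. Delivery and secrecy therefore do not compete for the links, which is why the capacity is a minimum of two separate terms.
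\end{remark}

Call a vector $c\in\mathbb{R}_{\ge0}^{\E}$ \emph{achievable} if, for every $\varepsilon>0$, some protocol that is private against all of $\Adv$ has $N_e\le(c_e+\varepsilon)k$ for all $e$.

\begin{corollary}\label{Cor:region}
The vector $c$ is achievable if and only if
\begin{align*}
\sum_{e\in\E^+(U)}c_e&\ge1 &&\text{for all } U\subseteq V\setminus\{\rho\}\text{ with } U\cap S\ne\emptyset,\\
\sum_{e\in\E_A(\Part)}c_e&\ge|\Part|-1 &&\text{for all } A\in\Adv\text{ and all partitions }\Part\text{ of }V_A .
\end{align*}
\end{corollary}
\begin{proof}
Necessity follows from Lemmas~\ref{Lem:cut} and~\ref{Lem:partition}. For sufficiency, take a positive integer $a$ and replace each channel $e$ by $\lceil ac_e\rceil$ parallel copies, which are tapped whenever $e$ is. The new network has capacity at least $a$ by Theorem~\ref{Th:main}. Hence $(\lceil ac_e\rceil/a)_e$ is achievable. Now let $a\to\infty$.
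\end{proof}

The least total communication on any network is thus the value of a linear program. The corollary also gives the link and key rates in the model of \cite{ZS}, for arbitrary groups and coalitions. In that model every user has a link to the server $\rho$, which belongs to every coalition. Each link needs rate one. For every coalition and every partition of the remaining users into $d$ parts, the keys that avoid the coalition and meet at least two parts need total rate $d-1$.

\begin{example}
Let $G$ be a $\Delta$-regular, $\Delta$-edge-connected graph on $n\ge3$ nodes, such as a hypercube or the Petersen graph. Replace each edge by two opposite links, make every node a source, and let any single node be the adversary. The minimum cut is $\Delta$. Consider a partition of the honest nodes into $d\ge2$ parts. At least $\Delta$ edges of $G$ leave each part, and $\Delta$ edges in all go to the adversary. So at least $\Delta(d-1)$ links join different parts, and the capacity is $\Delta$. Privacy against one node costs nothing in rate, even when $G$ has no Hamiltonian cycle along which to pass a masked running sum.
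\end{example}

We turn to the classical setting. In the \emph{complete network}, every node is a source, there is a two-member link from each node to each other node, and there are no keys. A protocol is \emph{$t$-private} if it is private against $(T,\emptyset)$ whenever $|T|\le t$. Coalitions of size $n-1$ impose no further cost: one that contains the receiver may learn everything, and the protocol below never uses $x_\rho$ in a transmission. We therefore assume $t\le n-2$.

\begin{theorem}\label{Th:threshold}
Let $0\le t\le n-2$. Every $t$-private protocol of length $k$ on the complete network satisfies
\begin{equation}\label{Eq:threshold}
\sum_{e\in\E}N_e\ \ge\ \frac{n(n-1)}{n-t}\,k,
\qquad
\sum_{v\in V}H(R_v)\ \ge\ \frac{t(n-1)}{n-t}\,k .
\end{equation}
If $q^\mu\ge n$ and $k$ is a multiple of $(n-t)\mu$, then a single protocol attains both bounds.
\end{theorem}
\begin{proof}
Put $h=n-t$. Apply Lemma~\ref{Lem:partition} to a coalition $T$ of size $t$ and the partition of $V\setminus T$ into single nodes. For this partition, $\nu(y)$ is the conditional entropy of $y$ given the current views of all $n-1$ nodes other than its sender. This quantity does not depend on $T$, and we use it to define $\nu(y)$ for every transmitted symbol. The lemma gives
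\[
\sum_{y\text{ sent between two nodes outside }T}\nu(y)\ \ge\ (h-1)k .
\]
Average over a uniformly chosen $T$. Both ends of a given link avoid $T$ with probability $h(h-1)/(n(n-1))$, so
\begin{equation}\label{Eq:total}
\sum_{\text{all }y}\nu(y)\ \ge\ \frac{n(n-1)}{h}\,k .
\end{equation}
Since $\nu(y)\le1$, the first bound follows.

For the second, consider a symbol $y$. Every earlier symbol is known to two nodes, at least one of which is not the sender of $y$. So $\nu(y)$ is at most the conditional entropy of $y$ given all earlier symbols. By the chain rule, the left side of \eqref{Eq:total} is at most the entropy of the whole transcript. The transcript is a function of the inputs and the private randomness, and $x_\rho=0$. Hence
\[
(n-1)k+\sum_v H(R_v)\ \ge\ \frac{n(n-1)}{h}\,k ,
\]
which rearranges to the second bound.

Equality is attained by packed secret sharing \cite{FY}, with the receiver keeping its own input. Choose distinct points $\alpha_u$, $u\in V$, in $\K=\mathbb{F}_{q^\mu}$. It suffices to treat inputs in $\K^h$ and to repeat independently. Each node $v\ne\rho$ forms a polynomial $p_v$ of degree less than $n$. Its top $h$ coefficients are $x_v$, and its other $t$ coefficients are uniform. The node sends $p_v(\alpha_u)$ to every $u\ne v$. Each node $u\ne\rho$ then sends $\sum_{v\ne\rho}p_v(\alpha_u)$ to the receiver. The receiver interpolates $\sum_{v\ne\rho}p_v$ and adds $x_\rho$ to its top coefficients. In all, $(n-1)^2+(n-1)=n(n-1)$ elements of $\K$ are sent, and $t(n-1)$ are drawn at random.

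To check privacy against $T$, extend $T$ to a set $T'$ of size $t$. For $a\in\K^h$, let $\delta[a]$ be the unique polynomial of degree less than $n$ that has top coefficients $a$ and vanishes at $\alpha_u$ for all $u\in T'$. It is linear in $a$. Let $x$ and $\tilde x$ be input tuples that $T$ must not distinguish. The substitution $p_v\mapsto p_v+\delta[\tilde x_v-x_v]$ is a bijection between the random choices for $x$ and those for $\tilde x$. It fixes the polynomials formed in $T$ and all values at the points of $T$. If $\rho\in T$, it also fixes $\sum_{v\ne\rho}p_v$. So it fixes the observation of $T$.
\end{proof}

The protocol in this proof is standard, and the contribution lies in the two lower bounds. For $n=3$ and $t=1$ they give the values $3$ and $1$ of \cite{DPP}. For $t=n-2$ the second gives the value $(n-1)(n-2)/2$ of \cite{BDPV}. Partitions into many parts are essential. Partitions into two parts would allow a total of $n(n-1)k/(2(n-t-1))$ symbols, which is about half the true cost when $n-t$ is large.

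\begin{remark}\label{Rem:weak}
One may weaken privacy by allowing every adversary to learn the sum. Theorem~\ref{Th:main}, Corollary~\ref{Cor:region}, and the first bound in \eqref{Eq:threshold} remain true. To see this, take $x_\rho$ uniform in Lemma~\ref{Lem:partition}, and let the receiver announce the sum to the adversary at the end. By Lemma~\ref{Lem:dtc}(a) this does not increase $D$, and the argument for the case $\rho\in T$ then applies. The inputs now have entropy $nk$, so the second bound in \eqref{Eq:threshold} holds with $k$ subtracted from its right side. These lower bounds cover protocols in which all parties output the sum.
\end{remark}

\section{Conclusion}\label{Sec:conclusion}

When relays are untrusted, cuts and partitions determine the capacity of private addition, and linear codes suffice. Three questions lie beyond our results.
\begin{itemize}
\item What is the least randomness needed on a general network? Our exact answer is for the complete network. On a sparse one, a random symbol may be reusable in distant places.
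\item What is the least communication if every party must learn the sum? By Remark~\ref{Rem:weak}, and by letting the receiver forward the result, it lies between $n(n-1)/(n-t)$ and $n(n-1)/(n-t)+n-1$ symbols per symbol of the sum.
\item Which networks with trusted relays admit a similar formula? A general answer would cover secure unicast through relays that generate randomness, which is at least as hard as multiple-unicast network coding \cite{HHLK}.
\end{itemize}

\appendices
\section{Dual total correlation}

For finite random variables $Y=(Y_1,\dots,Y_d)$ and $O$, put
\[
D(Y\mid O)=H(Y\mid O)-\sum_{j=1}^dH(Y_j\mid Y_{-j},O).
\]
The following properties are in the spirit of \cite{CMS,CN}. We prove them in the form used above.

\begin{lemma}\label{Lem:dtc}
Let $y$ be a function of $Y_1$.
\begin{enumerate}
\item[(a)] $D(Y\mid O,y)\le D(Y\mid O)$. The left side does not change if $y$ is also appended to some of the $Y_j$.
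\item[(b)] If $Y'$ is obtained by appending $y$ to one or more of $Y_2,\dots,Y_d$, then $D(Y'\mid O)=D(Y\mid O)+H(y\mid Y_{-1},O)$.
\item[(c)] If a random variable $s$ is a function of $(Y_{-j},O)$ for every $j$, then $D(Y\mid O)\ge H(s\mid O)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both (a) and (b), the terms with $j\ge2$ do not change, because $Y_{-j}$ already determines $y$. In both, the term with $j=1$ becomes
\[
H(Y_1\mid Y_{-1},O,y)=H(Y_1\mid Y_{-1},O)-H(y\mid Y_{-1},O).
\]
In (b) the joint entropy does not change, which gives the identity. In (a) it decreases by $H(y\mid O)$, so $D$ changes by $H(y\mid Y_{-1},O)-H(y\mid O)\le0$. Appending a variable on which every term is conditioned has no effect.

For (c), the chain rule gives
\begin{align*}
H(Y\mid O)&=H(s\mid O)+H(Y\mid O,s)\\
&\ge H(s\mid O)+\sum_{j}H(Y_j\mid Y_{-j},O,s)\\
&=H(s\mid O)+\sum_{j}H(Y_j\mid Y_{-j},O).\qedhere
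\end{align*}
\end{proof}

\end{document}
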